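# A short proof of critical blow-up for a semilinear wave equation in anti-de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Palmieri and Takamura on blow-up and lifespan for the critical semilinear wave equation in anti-de Sitter spacetime. The proof rests on one linear inequality, obtained from ODE comparison and Hölder's inequality. It also improves their lifespan bound when the polynomial weight in the nonlinearity grows, and it covers the endpoint weight that they left open.

## 1. Introduction

Let $n\ge1$, $c,H,\mu>0$, $p>1$, $\beta\ge0$, and $b,m^2\ge0$ with $b^2\ge4m^2$. Put

$$q=(\beta+1)p,\qquad \varrho=\tfrac12(b+nH)(q-1)+nH-(n-1)H(\beta+1)-\tfrac Hp .$$

We consider, on $[0,T)\times\mathbb R^n$, the problem

$$
\begin{cases}
v_{tt}-c^2e^{2Ht}\Delta v+bv_t+m^2v=\mu e^{\varrho t}(1+t)^{\varsigma}\,\|v(t)\|_{p}^{\beta p}\,|v|^p,\\
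v(0)=\varepsilon v_0,\qquad v_t(0)=\varepsilon v_1,
\end{cases}\tag{1}
$$

where $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^n)$. The data $v_0\in C^2$ and $v_1\in C^1$ are nonnegative, not both zero, and supported in $\{|x|\le R\}$. As in [9], solutions are of class $C^2$ and have the standard finite propagation property

$$v(t,x)=0\quad\text{for } |x|>R+\tfrac cH(e^{Ht}-1).\tag{2}$$

### The known result

Palmieri and Takamura [8] identified $\varrho$ as the threshold rate in their blow-up results when

$$\frac n2-\frac{\sqrt{b^2-4m^2}}{2H}>\frac1p,\tag{3}$$

and proved blow-up for all larger rates. They then treated the threshold itself.

**Theorem A** ([9, Theorem 1.2]). *Assume (3) and $\varsigma>-1/p$. For small $\varepsilon>0$, the solution of (1) blows up in finite time, and*

$$
T\le\begin{cases}
C\varepsilon^{-p(q-1)/(1+\varsigma p)},&-1/p<\varsigma\le0,\\
C\varepsilon^{-p(q-1)},&0<\varsigma<1/p,\\
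C\varepsilon^{-(q-1)/\varsigma},&\varsigma\ge1/p.
\end{cases}
$$

In [9, Section 4] they leave the case $\varsigma=-1/p$ open, and say that they expect their bound not to be sharp for $\varsigma>0$. To my knowledge, Theorem A is the best result on this problem and its original proof is the only one. The recent paper [7] reviews the literature on the model.

### What is new

**Theorem 1.** *Let $\varsigma\ge-1/p$ and $\varepsilon>0$. If (1) has a solution on $[0,T)$, then*

$$\int_0^T(1+t)^{\varsigma p}\,dt\le C\big(1+\varepsilon^{-p(q-1)}\big),\tag{4}$$

*with $C$ independent of $\varepsilon$ and $T$. In particular $T<\infty$, and for $0<\varepsilon\le1$,*

$$
T\le\begin{cases}
C\varepsilon^{-p(q-1)/(1+\varsigma p)},&\varsigma>-1/p,\\
\exp\big(C\varepsilon^{-p(q-1)}\big),&\varsigma=-1/p.
\end{cases}
$$

Theorem 1 contains Theorem A. The bounds agree for $-1/p<\varsigma\le0$. For $\varsigma>0$ the new bound is strictly better, because $p/(1+\varsigma p)<\min\{p,1/\varsigma\}$. Condition (3) is not used.

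The main point, however, is the proof. The argument of [9] follows Yordanov–Zhang [12] and Takamura–Wakasa [10]. It uses:

- a representation formula with hypergeometric kernels;
- the Radon transform and the $L^p$ boundedness of an associated operator;
- a first lower bound for $\|v(t)\|_p$, imported from [8];
- an infinite sequence of improved lower bounds;
- two Kato-type lemmas.

Shorter methods are known for related critical equations [4, 11, 14]. They construct and estimate a special solution of the adjoint equation, prove a separate first lower bound, and then solve an inequality that carries a logarithmic loss. As noted in [9], adapting them to time-dependent coefficients has led to restrictions on the support or on the damping. Recent work on such equations uses the Radon transform [5] or hypergeometric test functions [6].

Our proof needs none of these ingredients. One linear inequality (Proposition 2) bounds the $L^p$ norm at time $t$ from below by the whole past of the spatial integral. Inserting it in the equation gives a scalar inequality, and summing the doubling times of its solution gives (4). The same argument covers all $n$, $p$, $b$, $m^2$, $R$ and $\varsigma$.

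**Credit.** The exponential weights $\Phi_n$ below were introduced into this subject in [12], and the whole family of their dilates is used in [11]. In [11] one integrates over the dilation parameter and then applies Hölder's inequality, which loses a logarithm. We apply Hölder's inequality first, as in the classical proof of Hardy's inequality for the Laplace transform [3, Chapter IX], and no logarithm is lost. The summable delays in Section 4 are in the spirit of the slicing method [1]. Following the spatial integral of the solution is classical; see [2].

**Notation.** We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on the fixed parameters and on $v_0,v_1$. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

## 2. Two elementary facts

**(A) Comparison.** *Suppose $y\in C^2[a,T)$ satisfies $y''\ge Qy$, where $Q\ge0$ is continuous, and $y(a),y'(a)\ge0$. Then $y,y',y''\ge0$.*

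By Taylor's formula, $y_-=\max\{-y,0\}$ satisfies $y_-(t)\le\int_a^t(t-\tau)Q(\tau)y_-(\tau)\,d\tau$. Gronwall's lemma gives $y_-=0$. Hence $y''\ge0$ and $y'\ge0$.

**(B) Spherical means of exponentials.** For $k\ge1$ and $r\ge0$, let $\Phi_k(r)$ be the mean of $\cosh(r\omega_1)$ over $\omega\in S^{k-1}$. Clearly

$$\Phi_k\ge\Phi_k(0)=1,\qquad \Phi_k'\ge\Phi_k'(0)=0.$$

The function $\Phi_k(|x|)$ on $\mathbb R^k$ is the mean of $e^{x\cdot\omega}$, so it is smooth and equal to its own Laplacian. In particular $\Phi_2''+\Phi_2'/r=\Phi_2$. Finally,

$$\Phi_k(r)\asymp(1+r)^{-(k-1)/2}e^r.\tag{5}$$

For $k=1$ this is obvious. For $k\ge2$ we have $\Phi_k(r)\asymp\int_0^{\pi/2}e^{r\cos\theta}\sin^{k-2}\theta\,d\theta$. Then (5) follows because $\sin\theta\asymp\theta$ and $\theta^2/4\le1-\cos\theta\le\theta^2/2$ on $[0,\pi/2]$.

## 3. The linear inequality

Put

$$\kappa=\frac n2-\frac1p,\qquad \gamma=\frac{np}2-n+1 .$$

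**Proposition 2.** *Let $\nu,L\ge0$. Suppose that $w\in C^2([0,T)\times\mathbb R^n)$ vanishes for $|x|>e^t+L$ and satisfies*

$$g:=w_{tt}-e^{2t}\Delta w-\nu^2w\ge0,\qquad w(0)\ge0,\qquad w_t(0)\ge0 .$$

*Then $M(t)=\int w(t,x)\,dx$ satisfies $M,M'\ge0$ and $M''\ge\int g\,dx$. Moreover, for $0\le t<T$,*

$$\int_0^t\big(e^{-\kappa s}M(s)\big)^p\,ds\le C(n,p,L)\,e^{\gamma t}\,\|w(t)\|_p^p.\tag{6}$$

*Proof.* Fix $0\le s\le t<T$. Let $\lambda=e^{-s}\le1$ and

$$W(\tau)=\int w(\tau,x)\,\Phi_n(\lambda|x|)\,dx .$$

**Step 1: a lower bound for $W(t)$.** Integration by parts gives

$$M''=\nu^2M+\int g\,dx,\qquad W''=(\nu^2+\lambda^2e^{2\tau})W+\int g\,\Phi_n(\lambda|x|)\,dx .$$

By (A), the functions $M,M',W,W'$ are nonnegative. This proves the first assertions. Since $\Phi_n\ge1$, the difference $W-M$ has nonnegative initial data and satisfies $(W-M)''\ge\nu^2(W-M)$. Hence $W\ge M$, again by (A).

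For $\tau\ge s$, write $z=\lambda e^\tau\ge1$ and $\psi(\tau)=\Phi_2(z-1)$. Then $\psi(s)=1$ and $\psi'(s)=0$. For $\tau>s$,

$$\psi''=z^2\Big(\Phi_2''(z-1)+\frac{\Phi_2'(z-1)}{z}\Big)\le z^2\Big(\Phi_2''(z-1)+\frac{\Phi_2'(z-1)}{z-1}\Big)=z^2\psi .$$

On the other hand, $W''\ge z^2W$, $W(s)\ge M(s)$ and $W'(s)\ge0$. So (A) applies to $W-M(s)\psi$ on $[s,T)$. From now on let $z=\lambda e^t$. By (5),

$$W(t)\ge M(s)\,\Phi_2(z-1)\gtrsim M(s)\,z^{-1/2}e^{z}.\tag{7}$$

**Step 2: an upper bound for $W(t)$.** Let $B=\{|x|<e^t+L\}$. For $x\in B$, let $d=d(x)=e^t+L-|x|>0$. We have

$$\lambda|x|\le z+L-\lambda d,\qquad z\le\lambda|x|+\lambda d\le(1+\lambda|x|)(1+\lambda d).$$

Hence (5) gives, on $B$,

$$\Phi_n(\lambda|x|)\lesssim z^{-\frac{n-1}2}(1+\lambda d)^{\frac{n-1}2}e^{z-\lambda d}\lesssim z^{-\frac{n-1}2}e^{z}e^{-\lambda d/2}.$$

We insert this in the definition of $W(t)$ and compare with (7). The result is

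$$M(s)\lesssim z^{1-\frac n2}\int_B|w(t,x)|\,e^{-\lambda d/2}\,dx.\tag{8}$$

**Step 3: integration in $s$.** In polar coordinates,

$$\int_B(\lambda d)^{-1/2}e^{-\lambda d/2}\,dx\lesssim e^{(n-1)t}\int_0^\infty(\lambda r)^{-1/2}e^{-\lambda r/2}\,dr\lesssim\frac{e^{(n-1)t}}{\lambda}.$$

Put $K(u)=u^{(p-1)/2}e^{-u/2}$. Hölder's inequality for the measure $e^{-\lambda d/2}dx$ therefore gives

$$\Big(\int_B|w(t,x)|\,e^{-\lambda d/2}dx\Big)^p\lesssim\Big(\frac{e^{(n-1)t}}\lambda\Big)^{p-1}\int_B|w(t,x)|^pK(\lambda d)\,dx .$$

Raise (8) to the power $p$ and multiply by $e^{-\kappa ps}=\lambda^{np/2-1}$. The powers of $\lambda$ cancel:

$$\lambda^{\frac{np}2-1}\,(\lambda e^t)^{p-\frac{np}2}\,\Big(\frac{e^{(n-1)t}}{\lambda}\Big)^{p-1}=e^{\gamma t}.$$

Thus

$$\big(e^{-\kappa s}M(s)\big)^p\lesssim e^{\gamma t}\int_B|w(t,x)|^p\,K\big(e^{-s}d(x)\big)\,dx,$$

with a constant depending only on $n,p,L$. Now integrate over $s\in[0,t]$. Since $p>1$, for every $x\in B$ we have

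$$\int_0^tK\big(e^{-s}d(x)\big)\,ds\le\int_0^\infty K(u)\,\frac{du}u<\infty .$$

This proves (6). ∎

## 4. Proof of Theorem 1

**Step 1: normalization.** For $0\le t<HT$, set

$$w(t,x)=e^{bt/(2H)}\,v(t/H,\;cx/H).$$

By (2), $w$ vanishes for $|x|>e^t+L$, where $L=RH/c$. Its initial data

$$w(0,x)=\varepsilon v_0(cx/H),\qquad w_t(0,x)=\tfrac\varepsilon H\big(v_1+\tfrac b2v_0\big)(cx/H)$$

are nonnegative. The definition of $\varrho$ says exactly that

$$\frac\varrho H-\frac{b(q-1)}{2H}=\kappa+(\beta+1)\gamma .$$

With $\nu^2=(b^2-4m^2)/(4H^2)$ and $\mu_1=\mu H^{-2}(c/H)^{n\beta}$, equation (1) therefore becomes

$$w_{tt}-e^{2t}\Delta w-\nu^2w=\mu_1(1+t/H)^\varsigma e^{(\kappa+(\beta+1)\gamma)t}\,\|w(t)\|_p^{\beta p}|w|^p.\tag{9}$$

So Proposition 2 applies on $[0,HT)$. We may assume $HT>1$, since otherwise (4) is trivial.

**Step 2: a scalar inequality.** Define

$$Y(t)=\int_0^t\big(e^{-\kappa s}M(s)\big)^p\,ds,\qquad h(t)=(1+t)^{\varsigma p}.$$

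The function $Y$ is $C^1$ and nondecreasing. By convexity, $M(s)\ge M(0)+sM'(0)\gtrsim\varepsilon s$ on $[0,1]$. Hence

$$Y(1)\gtrsim\varepsilon^p.\tag{10}$$

By (9) and Proposition 2,

$$M''(t)\gtrsim(1+t)^\varsigma e^{\kappa t}\big(e^{\gamma t}\|w(t)\|_p^p\big)^{\beta+1}\gtrsim(1+t)^\varsigma e^{\kappa t}\,Y(t)^{\beta+1}.$$

Let $1\le t<HT$ and $0<\delta\le1$. Since $M,M'\ge0$, Taylor's formula gives

$$M(t)\ge\int_{t-\delta}^t(t-\tau)M''(\tau)\,d\tau\gtrsim\delta^2(1+t)^\varsigma e^{\kappa t}\,Y(t-\delta)^{\beta+1}.$$

As $Y'=(e^{-\kappa t}M)^p$, we obtain

$$Y'(t)\gtrsim\delta^{2p}\,h(t)\,Y(t-\delta)^q,\tag{11}$$

with a constant independent of $t$, $\delta$ and $\varepsilon$.

**Step 3: doubling times.** Fix $S\in(1,HT)$. Partition $[1,S]$ into the intervals, possibly empty,

$$I_j=\{t\in[1,S]:\ 2^jY(1)\le Y(t)<2^{j+1}Y(1)\},\qquad j\ge0,$$

and let $\delta_j=(j+1)^{-2}$. If $t\in I_j$ is farther than $\delta_j$ from the left endpoint of $I_j$, then $Y(t-\delta_j)\ge2^jY(1)$. For such $t$, (11) gives

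$$h(t)\lesssim\delta_j^{-2p}\big(2^jY(1)\big)^{-q}\,Y'(t).$$

The rest of $I_j$ has length at most $\delta_j$. Also $\int_{I_j}Y'\le2^jY(1)$. Therefore

$$\int_{I_j}h\le\delta_j\max_{[0,S]}h+C(j+1)^{4p}\,2^{-j(q-1)}\,Y(1)^{1-q}.$$

Both terms are summable in $j$, because $q>1$. We sum, add the integral over $[0,1]$, and use (10) and $1+\sum_j\delta_j<3$:

$$\int_0^Sh\le3\max_{[0,S]}h+C\varepsilon^{-p(q-1)}.\tag{12}$$

Since $\varsigma p\ge-1$, we have $\max_{[0,S]}h=o\big(\int_0^Sh\big)$ as $S\to\infty$. So there is a constant $C'$, depending only on $\varsigma p$, such that

$$3\max_{[0,S]}h\le\frac12\int_0^Sh+C'\qquad\text{for all }S>0.$$

With (12), this gives $\int_0^Sh\lesssim1+\varepsilon^{-p(q-1)}$. Let $S\uparrow HT$ and rescale time, using $1+Ht\asymp1+t$. This proves (4).

The left side of (4) equals $\big((1+T)^{1+\varsigma p}-1\big)/(1+\varsigma p)$ if $\varsigma>-1/p$, and $\log(1+T)$ if $\varsigma=-1/p$. The stated bounds on $T$ follow. ∎

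**Remark.** Take $c=H=b=\mu=1$ and $m=\beta=\varsigma=0$. Let $n\ge2$, and let $p$ be the Strauss exponent, the positive root of $(n-1)p^2-(n+1)p-2=0$. Then $u(\tau,x)=\tau v(\log\tau,x)$ solves $u_{\tau\tau}-\Delta u=|u|^p$ for $1\le\tau<e^T$. Theorem 1 gives the classical bound $\exp(C\varepsilon^{-p(p-1)})$ of [10, 13, 14] for the lifespan of $u$. That bound is known to be sharp, for instance when $n=3$ [13]. We make no claim about lower bounds on the lifespan for other values of the parameters.

## References

1. R. Agemi, Y. Kurokawa, H. Takamura, *Critical curve for p-q systems of nonlinear wave equations in three space dimensions*, J. Differential Equations 167 (2000), 87–133.
2. R. T. Glassey, *Finite-time blow-up for solutions of nonlinear wave equations*, Math. Z. 177 (1981), 323–340.
3. G. H. Hardy, J. E. Littlewood, G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.
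4. M. Ikeda, M. Sobajima, K. Wakasa, *Blow-up phenomena of semilinear wave equations and their weakly coupled systems*, J. Differential Equations 267 (2019), 5165–5201.
5. N.-A. Lai, A. Palmieri, H. Takamura, *A blow-up result for the semilinear Euler–Poisson–Darboux–Tricomi equation with critical power nonlinearity*, arXiv:2405.16145.
6. D. Marcon, W. N. do Nascimento, M. C. Santos, *Blow-up for a semilinear Tricomi equation in the oscillatory regime at the critical Strauss-type exponent*, arXiv:2609.28389.
7. W. N. do Nascimento, M. Reissig, *An exact mass threshold for global existence and blow-up in semilinear anti-de Sitter equations*, arXiv:2610.25239.
8. A. Palmieri, H. Takamura, *A note on blow-up results for semilinear wave equations in de Sitter and anti-de Sitter spacetimes*, J. Math. Anal. Appl. 514 (2022), 126266.
9. A. Palmieri, H. Takamura, *On a semilinear wave equation in anti-de Sitter spacetime: the critical case*, J. Math. Phys. 63 (2022), 111505. Numbering refers to arXiv:2201.10729.
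10. H. Takamura, K. Wakasa, *The sharp upper bound of the lifespan of solutions to critical semilinear wave equations in high dimensions*, J. Differential Equations 251 (2011), 1157–1171.
11. K. Wakasa, B. Yordanov, *Blow-up of solutions to critical semilinear wave equations with variable coefficients*, J. Differential Equations 266 (2019), 5360–5376.
12. B. Yordanov, Q. S. Zhang, *Finite time blow up for critical wave equations in high dimensions*, J. Funct. Anal. 231 (2006), 361–374.
13. Y. Zhou, *Blow up of classical solutions to $\Box u=|u|^{1+\alpha}$ in three space dimensions*, J. Partial Differential Equations 5 (1992), 21–32.
14. Y. Zhou, W. Han, *Life-span of solutions to critical semilinear wave equations*, Comm. Partial Differential Equations 39 (2014), 439–451.
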